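\documentclass[conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A Short Proof of Order-Optimality in\\ Multi-level Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coded caching lowers the load on a broadcast link by designing the cache contents and the transmissions together.
For content split into popularity levels, Hachem, Karamchandani, and Diggavi showed that the right design depends on how many users share a cache.
Their results place memory-sharing within a factor $192$ of the optimum in the multi-user setup, and clustering within a factor $72$ in the single-user setup.
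In this paper we give short proofs of both results, with factors $12$ and $6$.
In the multi-user setup we put a price on memory, so that one formula replaces the case analysis and the levels no longer need to be separated in popularity.
In the single-user setup we also repair the clustering rule in a corner case where the original statement fails.
The lower bounds use only basic properties of entropy and Fano's inequality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Caches at the edge of a wireless network can be filled at quiet times to relieve the network at busy ones.
Maddah-Ali and Niesen \cite{MN14,MN15} showed that suitably filled caches also let one coded transmission serve many users with different requests.
For equally popular files, their schemes are order-optimal: their rates are within a constant factor of the best possible.

Unequal popularity has been treated in two ways.
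In \cite{NM17,JTLC17,ZLW18}, requests are random and the average rate is studied.
In the multi-level model of \cite{HKD14}, the files are grouped into levels, the number of requests to each level is fixed, and the worst-case rate is studied.
For the latter model, Hachem, Karamchandani, and Diggavi \cite{HKD15} found a dichotomy.
If every cache serves users of every level, then \emph{memory-sharing}, which gives each level its own part of the cache, is order-optimal.
If every cache serves one user, then \emph{clustering}, which merges the popular levels and stores nothing else, is order-optimal.
The constants, $192$ and $72$, do not depend on the number of levels.

The multi-user result is the harder one.
Its proof in \cite{HKD15} assumes that any two levels differ in popularity by a factor of at least $80^2$.
It sorts the levels into five classes and tunes the integer parameters of a lower bound in several cases, one of which is written out.
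The journal version \cite{HKD17} lets users access several caches, and keeps a separation assumption and the same type of lower bound; see also the survey \cite{HKDM20}.
Memory-sharing is exactly optimal in a related model whose libraries all have the same number of files \cite{SG16}.
We know of no proof of the two results other than those of \cite{HKD15,HKD17}.

In this paper, we prove the multi-user result in two steps.
The first is a lower bound on $R+\lambda M$, the rate plus the cost of the memory, for every real price $\lambda\ge0$.
The second observes that the memory allocation of \cite{HKD15} minimizes a cost of the same form, level by level, at one particular price.
Comparing the two costs takes a single inequality in one variable.
For the single-user result we use one cut-set bound with a random demand.

Several ingredients come from earlier work.
The idea of giving each level its own cut size, and of telescoping the cache entropies across levels, is that of \cite{HKD15}.
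It goes back to multilevel diversity coding \cite{RYH97,JML14}.
Cut-set bounds with random demands were used by Wang, Lim, and Gastpar \cite{WLG16}, and chain rules along a growing set of caches appear in \cite{WSW18,YMA19}.
The rounding step in the single-user proof is Madow's systematic sampling \cite{Madow49}.
Our contribution is to combine these tools with a Lagrange multiplier so that the levels need not be classified.

Section~\ref{sec:setup} describes the two setups, and Section~\ref{sec:preliminaries} recalls the background that we need.
We state the results in Section~\ref{sec:results} and compare them with \cite{HKD15} in Section~\ref{sec:comparison}.
The appendices contain the complete proofs.

\section{Setup}
\label{sec:setup}

A server holds $N$ independent files $W_1,\ldots,W_N$, each uniform on $F$ bits.
They form $L$ levels, with $N_i$ files in level $i$.
Before the requests are known, each of $K$ caches stores at most $MF$ bits.
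Each user then requests one file, and the server broadcasts a message $X$ of at most $RF$ bits.
A user must recover its file from $X$ and its own cache.

We call $(R,M)$ \emph{achievable} if this can be done for every allowed demand, with error probability tending to zero as $F\to\infty$.
The infimum of the achievable rates at memory $M$ is $R^\ast(M)$.
We assume $0<M<N$.
At $M=0$ it is optimal to send one file per user, and for $M\ge N$ nothing needs to be sent.

\subsection{Multi-user setup}

At each cache, $U_i\ge1$ users request files from level $i$, for every $i$.
As in \cite{HKD15}, we assume $N_i\ge KU_i$.
We make no assumption on the ratios between the popularities $U_i/N_i$.

\subsection{Single-user setup}

Each cache has one user.
A demand is allowed if, for every $i$, exactly $K_i\ge1$ of the $K=\sum_iK_i$ users request from level $i$.
These may be any $K_i$ users.
As in \cite{HKD15}, we assume $N_i\ge K_i$.

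\section{Preliminaries}
\label{sec:preliminaries}

Both strategies are built from the following scheme.
We quote it only to explain why the rates in Section~\ref{sec:results} are achievable.

\begin{lemma}[Single-level scheme {\cite{MN15}}]
\label{lemma:single-level}
Suppose that $k$ users have separate caches, each able to hold a fraction $x\in[0,1]$ of a library.
Then the rate
\[
r_k(x)=\min\{k,1/x\}\cdot(1-x)
\]
is achievable, where $r_k(0)=k$.
The placement does not depend on $k$ or on which caches take part in the delivery.
\end{lemma}

All entropies are measured in units of $F$ bits, so that $H(W_n)=1$.
For a set $D$ of indices, we write $W_D=(W_n)_{n\in D}$, and similarly for other variables.
If $Z$ is the content of some caches and their users request the files in $D$, then Fano's inequality gives
\begin{equation}
\label{eq:fano}
H(W_D\mid X,Z)\le\epsilon_F .
\end{equation}
Here $\epsilon_F\to0$ as $F\to\infty$, uniformly over the finitely many demands.

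We will make random choices of caches and demands.
Entropies are always evaluated with these choices held fixed, and $\E$ averages over the choices.
The next lemma is the usual proof of the inequalities of Han \cite{Han78} and Shearer \cite{CGFS86}; it is applied to caching in \cite{WLG16}.

\begin{lemma}[Averaging]
\label{lemma:averaging}
Let $V_1,\ldots,V_m,C$ be random variables with finite ranges.
Let $D$ be an independently chosen random subset of $\{1,\ldots,m\}$ that contains $n$ with probability $\pi_n$.
Then
\[
\E H(V_D\mid C)\ge\sum_{n=1}^m\pi_n H(V_n\mid C,V_1,\ldots,V_{n-1}).
\]
In particular, if $D$ is a uniformly chosen subset of size $s$, then $\E H(V_D\mid C)\ge\frac sm H(V_1,\ldots,V_m\mid C)$.
\end{lemma}

\begin{proof}
For fixed $D$, expand $H(V_D\mid C)$ by the chain rule in increasing order of the indices.
Conditioning reduces entropy, so the term for $n\in D$ is at least $H(V_n\mid C,V_1,\ldots,V_{n-1})$.
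Now average over $D$.
For the last claim, put $\pi_n=s/m$ and use the chain rule again.
\end{proof}

\section{Main results}
\label{sec:results}

\subsection{Multi-user setup}

Memory-sharing gives level $i$ a memory $N_ix_i$ in every cache, where $x_i\in[0,1]$ and $\sum_iN_ix_i=M$.
The users of level $i$ form $U_i$ rows with one user per cache, and Lemma~\ref{lemma:single-level} serves each row separately.
The allocation of \cite[Appendix~A]{HKD15} is
\begin{equation}
\label{eq:allocation}
x_i=\min\left\{1,\left[\tau\sqrt{U_i/N_i}-1/K\right]^+\right\},
\end{equation}
where $[t]^+=\max\{t,0\}$ and $\tau>0$ is chosen so that $\sum_iN_ix_i=M$.%
\footnote{In \cite{HKD15}, $\tau$ is called $\tilde M$.
The three sets of an ``$M$-feasible partition'' consist of the levels for which $\tau\sqrt{U_i/N_i}-1/K$ is negative, lies in $[0,1]$, and exceeds $1$.}
Such a $\tau$ exists because this sum varies continuously from $0$ to $N$.
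The resulting rate is
\[
R^\text{MU}(M)=\sum_{i=1}^LU_i\,r_K(x_i).
\]

\begin{theorem}
\label{thm:multi-user}
In the multi-user setup, for all $K$, $L$, $\{N_i,U_i\}_i$, and $M$,
\[
R^\text{MU}(M)\le12\,R^\ast(M).
\]
\end{theorem}

This is \cite[Theorem~2]{HKD15}, for the same scheme and allocation, with $12$ in place of $192$ and without the separation assumption.
The bound then also holds for the best allocation.
The proof is in Appendix~\ref{app:multi-user}.

\subsection{Single-user setup}

Clustering treats a set $A$ of levels as one library of $N_A=\sum_{i\in A}N_i$ files and gives it the whole memory.
Requests to the other levels are served by sending the files.
By Lemma~\ref{lemma:single-level}, this achieves the rate
\[
R^\text{SU}_A(M)=\sum_{i\notin A}K_i+\left[\frac{N_A}{M}-1\right]^+ .
\]
The cluster proposed in \cite{HKD15} is $T=\{i:N_i\le K_iM\}$.

\begin{theorem}
\label{thm:single-user}
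In the single-user setup, let $A=T$ if $M\le N/2$, and let $A=\{1,\ldots,L\}$ otherwise.
Then, for all $L$, $\{N_i,K_i\}_i$, and $M$,
\[
R^\text{SU}_A(M)\le6\,R^\ast(M).
\]
\end{theorem}

The set $A$ differs from $T$ only if $M>N/2$ and exactly one user belongs to a level outside $T$.
Indeed, $\sum_{i\notin T}K_i\le N/M$, which is less than $2$ when $M>N/2$.
Outside this corner case, Theorem~\ref{thm:single-user} is \cite[Theorem~4]{HKD15} with $6$ in place of $72$.
In the corner case that statement needs a correction, as Section~\ref{sec:corner} explains.
The proof is in Appendix~\ref{app:single-user}.

\section{Comparison}
\label{sec:comparison}

\subsection{Comparing the multi-user proofs}

The lower bound of \cite{HKD15} combines $b$ broadcasts with groups of $t$ caches by means of a sliding-window inequality \cite{JML14}.
It is the special case of our Lemma~\ref{lemma:multi-user-converse} in which $\lambda=t/b$ and every cut size is a multiple of $t$ that is at most $K/2$.
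Using one broadcast and a random demand removes both integers, and leaves $\lambda$ free to take any value.

This freedom lets us take $\lambda$ from the Lagrange multiplier of the allocation \eqref{eq:allocation}.
The memory constraint then splits across the levels.
Each level is summarized by one number $v$, its rate plus the price of its memory, per row of users.
Its cut size is $\ceil{v/6}$, whether it is stored fully, partly, or not at all.
The term $\lambda M$ appears on both sides of the final inequality and cancels exactly, so almost fully stored levels need no special care.

\subsection{The corner case of the single-user setup}
\label{sec:corner}

Take $L=1$ and $K_1=1$.
For every $M<N$ the set $T$ is empty, so the rate of \cite[Theorem~3]{HKD15} equals $1$.
Storing a fraction $M/N$ of each file achieves the rate $1-M/N$.
The ratio is unbounded as $M\to N$, so the rule $A=T$ cannot be used unchanged.

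The appendix of \cite{HKD15} works with a different rate expression, which counts every level with $N_i<6M$ as stored and so avoids this example.
Our proof also bounds that expression, by $32\,R^\ast(M)$; see the end of Appendix~\ref{app:single-user}.

\appendices

\section{Proofs for the multi-user setup}
\label{app:multi-user}

\subsection{The lower bound}

\begin{lemma}
\label{lemma:multi-user-converse}
For every real $\lambda\ge0$ and all $s_1,\ldots,s_L\in\{1,\ldots,K\}$,
\[
R^\ast(M)+\lambda M\ge\sum_{i=1}^L\min\left\{s_iU_i\,,\,\frac{\lambda N_i}{s_i}\right\}.
\]
\end{lemma}

\begin{proof}
Fix a scheme for an achievable pair $(R,M)$.
Number the levels so that $s_1\le\cdots\le s_L$, and put $s_{L+1}=s_L$.
Order the caches uniformly at random, and let $Z^s$ be the content of the first $s$ of them.
Independently, for each $i$, let the $KU_i$ users of level $i$ request distinct files of that level, chosen uniformly at random.
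Write $W^i$ for the files of level $i$ and $W^{<i}$ for those of the earlier levels.
Define
\[
y_i=\frac1{N_i}\,\E I(W^i;Z^{s_i}\mid W^{<i})\in[0,1].
\]
We bound both the memory and the rate in terms of the $y_i$.

\emph{Memory.}
Let $h_i(s)=\frac1s\E H(Z^s\mid W^{<i})$.
For $s\le s'$, the first $s$ caches are a uniformly chosen subset of the first $s'$, so $h_i(s)\ge h_i(s')$ by Lemma~\ref{lemma:averaging}.
Hence
\[
\frac{N_iy_i}{s_i}=h_i(s_i)-h_{i+1}(s_i)\le h_i(s_i)-h_{i+1}(s_{i+1}).
\]
Summing over $i$ gives
\begin{equation}
\label{eq:memory}
\sum_{i=1}^L\frac{N_iy_i}{s_i}\le h_1(s_1)\le M.
\end{equation}

\emph{Rate.}
Let $C_i=(Z^{s_i},W^{<i})$, and let $D_i$ be the set of level-$i$ files requested at the first $s_i$ caches.
Since $C_{i+1}$ determines both $C_i$ and $W_{D_i}$, we have, using \eqref{eq:fano},
\[
H(X\mid C_i)-H(X\mid C_{i+1})\ge I(X;W_{D_i}\mid C_i)\ge H(W_{D_i}\mid C_i)-\epsilon_F.
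\]
The left-hand sides sum to at most $H(X)\le R$.
Given the ordering, $C_i$ does not depend on the demand, and $D_i$ is a uniformly chosen set of $s_iU_i$ of the $N_i$ files.
Lemma~\ref{lemma:averaging} and $H(W^i\mid W^{<i})=N_i$ therefore give
\begin{equation}
\label{eq:rate}
R+L\epsilon_F\ge\sum_{i=1}^L\frac{s_iU_i}{N_i}\,\E H(W^i\mid C_i)=\sum_{i=1}^Ls_iU_i(1-y_i).
\end{equation}

Adding $\lambda$ times \eqref{eq:memory} to \eqref{eq:rate}, we get
\[
R+\lambda M+L\epsilon_F\ge\sum_{i=1}^L\left((1-y_i)\,s_iU_i+y_i\,\frac{\lambda N_i}{s_i}\right).
\]
Each summand is a weighted average of two numbers, and so is at least their minimum.
Let $F\to\infty$ and take the infimum over $R$.
\end{proof}

\subsection{Proof of order-optimality (Theorem~\ref{thm:multi-user})}

For $x\in[0,1]$, define the convex function
\[
f(x)=\frac{1-x}{x+1/K}=\frac{1+1/K}{x+1/K}-1.
\]
Since $x+1/K\le2\max\{x,1/K\}$, we have $r_K(x)\le2f(x)$.

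\begin{lemma}
\label{lemma:scalar}
Let $\mu>0$, let $v=\min_{x\in[0,1]}\left(f(x)+\mu x\right)$, and let $s=\ceil{v/6}$.
Then $1\le s\le K$ and $\min\{6s,\mu/s\}\ge v$.
\end{lemma}

\begin{proof}
Clearly $v>0$ and $6s\ge v$.
Taking $x=0$ gives $v\le K$, so $1\le s\le K$.
Taking $x=1$ gives $v\le\mu$, which finishes the proof if $s=1$.

If $s\ge2$, then $v>6(s-1)\ge4s-2$, and in particular $\mu\ge v>1$.
Taking $x=1/\sqrt\mu$ and using $f(x)\le1/x-1$ gives $v+1\le2\sqrt\mu$.
Thus $4\mu\ge(v+1)^2>v(v+2)>4sv$.
\end{proof}

To prove the theorem, take $\tau$ and $x_i$ from \eqref{eq:allocation}, and set
\[
\lambda=\frac{1+1/K}{\tau^2},\qquad\mu_i=\frac{\lambda N_i}{U_i}.
\]
The derivative of the convex function $f(x)+\mu_ix$ on $x>-1/K$ vanishes at $x=\tau\sqrt{U_i/N_i}-1/K$.
Its minimum over $[0,1]$ is therefore attained at $x_i$.
Let $s_i$ be the integer that Lemma~\ref{lemma:scalar} gives for $\mu_i$.
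Applying Lemma~\ref{lemma:multi-user-converse} at the price $\lambda/6$, and then Lemma~\ref{lemma:scalar}, we obtain
\[
6R^\ast(M)+\lambda M
\ge\sum_{i=1}^LU_i\min\left\{6s_i,\frac{\mu_i}{s_i}\right\}
\ge\sum_{i=1}^LU_i\left(f(x_i)+\mu_ix_i\right)
=\sum_{i=1}^LU_if(x_i)+\lambda M.
\]
Hence $R^\text{MU}(M)\le2\sum_iU_if(x_i)\le12\,R^\ast(M)$.\qed

\section{Proofs for the single-user setup}
\label{app:single-user}

\subsection{The lower bound}

\begin{lemma}
\label{lemma:single-user-converse}
Let $a_i\in[0,K_i]$ be real numbers whose sum $s$ is a positive integer.
Then
\[
R^\ast(M)\ge s\left(1-M\max_i\frac{a_i}{N_i}\right).
\]
\end{lemma}

\begin{proof}
Fix a scheme for an achievable pair $(R,M)$.
Draw $u$ uniformly from $[0,1)$, and put
\[
k_i=\floor{u+a_1+\cdots+a_i}-\floor{u+a_1+\cdots+a_{i-1}}.
\]
Then $0\le k_i\le K_i$, $\sum_ik_i=s$, and $\E k_i=a_i$.
Choose $k_i$ distinct files uniformly from each level $i$, and let $D$ be the set of all chosen files.
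Let the first $s$ users request the files in $D$, and let the other users complete this to an allowed demand.

A file $n$ of level $i$ lies in $D$ with probability $\pi_n=a_i/N_i$, and $\sum_n\pi_n=s$.
Let $Z$ be the content of the first $s$ caches.
By \eqref{eq:fano}, $R\ge I(X;W_D\mid Z)\ge H(W_D\mid Z)-\epsilon_F$.
Lemma~\ref{lemma:averaging} then gives
\[
R+\epsilon_F
\ge\sum_{n=1}^N\pi_n\left(1-I(W_n;Z\mid W_1,\ldots,W_{n-1})\right)
\ge s-H(Z)\max_n\pi_n,
\]
because the mutual informations are nonnegative and sum to at most $H(Z)$.
Finally, use $H(Z)\le sM$, let $F\to\infty$, and take the infimum over $R$.
\end{proof}

\subsection{Proof of order-optimality (Theorem~\ref{thm:single-user})}

Let $q_i=\min\{K_i,N_i/M\}$ and $Q=\sum_iq_i$.
We claim that
\begin{equation}
\label{eq:two-bounds}
R^\ast(M)\ge1-\frac MN
\qquad\text{and}\qquad
R^\ast(M)\ge\frac{Q-1}4.
\end{equation}
The first bound is Lemma~\ref{lemma:single-user-converse} with $a_i=N_i/N$.
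For the second, we may assume $Q\ge1$.
The integer $s=\floor{(Q+1)/2}$ satisfies $1\le s\le Q$ and $|s-Q/2|\le1/2$.
Lemma~\ref{lemma:single-user-converse} with $a_i=sq_i/Q$ gives
\[
R^\ast(M)\ge s\left(1-\frac sQ\right)=\frac Q4-\frac{(s-Q/2)^2}{Q}\ge\frac{Q-1}4.
\]

If $M\le N/2$, then $R^\ast(M)\ge1/2$, and so $R^\text{SU}_T(M)\le Q\le4R^\ast(M)+1\le6R^\ast(M)$.
If $M>N/2$, then all levels are clustered, and the rate is $N/M-1=(N/M)(1-M/N)\le2R^\ast(M)$.\qed

\medskip
We close with the claim made in Section~\ref{sec:corner}.
With $J=\{j:N_j<6M\}$, the rate expression analyzed in \cite[Appendix~B]{HKD15} is
\[
\sum_{i\notin J}q_i+\left[\frac{N_J}M-1\right]^+.
\]
If $N<6M$, then $J$ contains every level, and the expression equals $N/M-1\le6R^\ast(M)$ by \eqref{eq:two-bounds}.
Otherwise $R^\ast(M)\ge5/6$.
Since $N_j/M\le6q_j$ for $j\in J$, the expression is then at most $6Q\le24R^\ast(M)+6\le32R^\ast(M)$.

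\end{document}
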